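\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{th-intro}{Theorem}
\newtheorem{thm-lit}{Theorem}
\expandafter\def\csname thethm-lit\endcsname{\Alph{thm-lit}}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{expl}[defn]{Example}

\newcommand{\vp}{\varphi}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent\emph{#1}\par\vspace{1mm}}

\begin{document}

\title{Singular compactness \\ without the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

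\begin{abstract}
A complete theory has singular compactness at a singular cardinal $\mu$ if all of its $\mu$-saturated models are $\mu^+$-saturated. The basic example is dense linear order, and the work of Kaplan, Ramsey, Shelah and Simon on exact saturation leaves open whether this phenomenon requires the strict order property. We show that it does not. We construct, in ZFC, a countable one-sorted $\aleph_0$-categorical theory which has singular compactness at every singular cardinal, and in which every formula with an infinite chain has directed cycles of all large lengths. The theory may be chosen to expand the pure set, the random graph, or any generic $K_n$-free graph.
\end{abstract}

\maketitle

\section{Introduction}

A complete theory $T$ has \emph{exact saturation} at $\mu$ if it has a model which is $\mu$-saturated but not $\mu^+$-saturated. When $\mu$ is singular and there is no such model, $T$ has \emph{singular compactness} at $\mu$. Dense linear orders behave in the second way. Each side of a cut in a set of size $\mu$ has cofinality less than $\mu$, so the cut is already determined by a small type.

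It is natural to expect that an order is always responsible. Kaplan, Shelah and Simon \cite{KSS} proved, under set-theoretic hypotheses, that simple theories have exact saturation at singular cardinals, and that an NIP theory has it if and only if it is not distal. So under these hypotheses an NIP theory with singular compactness is unstable, and hence has the strict order property. Kaplan, Ramsey and Shelah \cite{KRS} extended the existence theorems to a larger class of theories. They also gave a sufficient condition for singular compactness which applies in the presence of the independence property. Their condition implies Shelah's $SOP_n$ for every $n \geq 3$, that is, every finite approximation to the strict order property. This leaves the question:

\begin{quote}
\emph{Can a theory without the strict order property have singular compactness?}
\end{quote}

There is a related theorem of Malliaris and Shelah \cite{MS} which transfers saturation at singular cardinals for all theories with $SOP_2$. It concerns only those models which are reducts of models of a suitable richer theory, so it does not decide the question. We give a positive answer.

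\begin{th-intro}
There is a countable, complete, one-sorted, $\aleph_0$-categorical theory without the strict order property such that, for every singular cardinal $\mu$, each of its $\mu$-saturated models is $\mu^+$-saturated.
\end{th-intro}

No assumption is made on cardinal arithmetic or on the cofinality of $\mu$. The theory is also further from having an order than the statement suggests. A theory without the strict order property may contain a formula with an infinite chain and no directed cycles, as in an example of Adler which is worked out in \cite{Kh}. Ours contains no such formula.

The picture is as follows. In a linear order, many instances of a formula are implied by one instance of the \emph{same} formula. For singular compactness it is enough that they be implied by one instance of \emph{another} formula, which we call an interpolant. The interpolant needs an interpolant of its own, and so on. We arrange that this process never returns to an earlier formula. Any one formula then sees only finitely many steps, and finitely many steps forbid only configurations of bounded size.

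Section \ref{s:interp} proves the form of the Kaplan--Ramsey--Shelah criterion that we use, and illustrates the plan with a many-sorted example. Section \ref{s:cycles} isolates a class of structures in which chains close into cycles. Section \ref{s:step} shows that one can add an interpolant without leaving this class and without changing the types of short tuples. Section \ref{s:limit} iterates this to obtain the main result, Theorem \ref{main}. Finally, Section \ref{s:calibrate} shows that the resulting theories have $SOP_n$ for all $n$, and that the method cannot give an example with quantifier elimination in a finite relational language.

\section{Preliminaries} \label{s:prelim}

\begin{conv} \label{conv} \emph{(Conventions)}
\begin{enumerate}
\item Theories are complete and countable and have infinite models. They are one-sorted except in Example \ref{graded}.
\item The letter $x$ denotes a single variable. A tuple is \emph{injective} if its entries are distinct. A complete type over $\emptyset$ is injective if its realizations are.
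\item A formula is \emph{primitive positive} if it is an existentially quantified conjunction of atomic formulas. It is \emph{existential positive} if it is a finite, possibly empty, disjunction of such formulas.
\item A \emph{fact} of a relational structure $A$ is a statement $R(\bar{a})$ true in $A$, where $R$ is a relation symbol. A \emph{homomorphism} is a map which preserves facts. We write $A \to B$ if there is a homomorphism from $A$ to $B$. Homomorphisms preserve existential positive formulas.
\item A set of facts is regarded as a structure on the elements which it mentions. A structure is \emph{connected} if it is not the disjoint union of two nonempty structures.
\item In an $\aleph_0$-categorical theory we identify a complete type over $\emptyset$ in finitely many variables with a formula isolating it.
\end{enumerate}
\end{conv}

\begin{defn} \label{d:cycles}
Let $\vp(\bar{u},\bar{v})$ be a formula with $|\bar{u}| = |\bar{v}|$.
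\begin{enumerate}
\item A \emph{chain} for $\vp$ is a sequence $\langle \bar{c}_t : t<\omega \rangle$ in a model of $T$ such that $\vp(\bar{c}_s,\bar{c}_t)$ holds whenever $s<t$.
\item An \emph{$n$-cycle} for $\vp$ is a sequence $\langle \bar{c}_i : i \in \mathbb{Z}/n\mathbb{Z} \rangle$ such that $\vp(\bar{c}_i,\bar{c}_{i+1})$ holds for all $i$.
\item \emph{(Shelah \cite{Sh500})} For $n \geq 3$, $T$ has $SOP_n$ if some formula has a chain and no $n$-cycle.
\item $T$ has the \emph{strict order property} if the instances of some formula include an infinite strictly nested sequence of sets.
\item $T$ has \emph{long cycles} if every formula with a chain has an $n$-cycle for all sufficiently large $n$. The threshold may depend on the formula.
\end{enumerate}
\end{defn}

Proper inclusion between instances of a formula is definable and has no cycles. So a theory with long cycles does not have the strict order property. To construct cycles we will use the following standard normalization.

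\begin{obs} \label{normal}
If $\vp$ has a chain, then it has an indiscernible chain. After deleting repeated coordinates and reordering, its terms have the form $\bar{e}\bar{c}_t$, where $\bar{e}\bar{c}_0\bar{c}_1\dots\bar{c}_t$ is injective for every $t$. To find an $n$-cycle for $\vp$, it suffices to find $\bar{w}$ and $\langle \bar{u}_i : i \in \mathbb{Z}/n\mathbb{Z} \rangle$ with
\[ \tp(\bar{w},\bar{u}_i,\bar{u}_{i+1}) = \tp(\bar{e},\bar{c}_0,\bar{c}_1) \quad \mbox{for all } i. \]
\end{obs}

\begin{proof}
An indiscernible chain exists by Ramsey's theorem and compactness. If a coordinate of one term equals a coordinate of a different term, then by indiscernibility both coordinates are constant along the sequence. Let $\bar{e}$ list the values of the constant coordinates. The last assertion follows by restoring the deleted coordinates.
\end{proof}

The only substantial result which we quote is a combination of two known theorems.

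\begin{thm-lit} \label{css} \emph{(Cherlin, Shelah and Shi \cite{CSS}; Bodirsky \cite{B07})}
Let $L$ be a finite relational language and $\mathcal{F}$ a finite set of finite connected $L$-structures. There is an $L$-structure $M$, either finite or countable and $\aleph_0$-categorical, such that:
\begin{enumerate}
\item a finite or countable $L$-structure $A$ satisfies $A \to M$ if and only if there is no $F \in \mathcal{F}$ with $F \to A$;
\item every formula is equivalent in $M$ to an existential positive formula.
\end{enumerate}
\end{thm-lit}

An $\aleph_0$-categorical structure satisfying (1) is given by \cite{CSS}; see \cite{HN} for arbitrary relational languages. By \cite{B07} it is homomorphically equivalent to a model-complete core which is finite or $\aleph_0$-categorical, and such a core satisfies (2) by \cite{BHM}. All of this is also presented in Chapter 4 of \cite{Bbook}.

\section{Interpolation and saturation} \label{s:interp}

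The next definition and lemma are a variant of the criterion of Kaplan, Ramsey and Shelah \cite{KRS}, and the argument is theirs. We include it because we will have interpolants only for a generating set of formulas. It applies without change to many-sorted theories.

\begin{defn} \label{d:interp}
An \emph{interpolant} for $\vp(x,\bar{y})$ is a formula $\theta(x,\bar{z})$ with the following property. Let $A$ and $B$ be finite sets, of elements and of tuples respectively, such that $\vp(a,\bar{b})$ holds for all $a \in A$ and $\bar{b} \in B$. Then there is $\bar{d}$ such that
\begin{itemize}
\item $\theta(a,\bar{d})$ holds for all $a \in A$, and
\item $\forall x\, (\theta(x,\bar{d}) \rightarrow \vp(x,\bar{b}))$ holds for all $\bar{b} \in B$.
\end{itemize}
\end{defn}

For fixed $|A|$ and $|B|$ this is a first-order statement, so it can be checked in any one model of $T$. Both conditions on $\bar{d}$ are first-order. Hence in a $\mu$-saturated model the conclusion holds for all $A$ and $B$ of size less than $\mu$.

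\begin{lemma} \label{transfer}
Let $\Phi$ be a set of formulas $\vp(x,\bar{y})$, each of which has an interpolant in $T$. Suppose that for every set $C$, every $p \in S_1(C)$ which is not realized in $C$ is implied by $p \restriction \emptyset$ together with the instances of formulas of $\Phi$ belonging to $p$. Then $T$ has singular compactness at every singular cardinal.
\end{lemma}

\begin{proof}
Let $\mu$ be singular, let $\kappa = \cf(\mu)$, and let $M \models T$ be $\mu$-saturated. Let $C \subseteq M$ have size $\mu$ and let $p \in S_1(C)$. We must realize $p$ in $M$, and we may assume that it is not realized in $C$.

Write $C$ as an increasing union $\bigcup_{i<\kappa} C_i$ of sets of size less than $\mu$. Choose $a_i \in M$ realizing $p \restriction C_i$. For $\vp \in \Phi$ let $\theta_\vp$ be an interpolant, and for $i<\kappa$ put
\[ A_i = \{ a_j : i \leq j < \kappa \}, \qquad B_{\vp,i} = \{ \bar{b} \mbox{ from } C_i : \vp(x,\bar{b}) \in p \}. \]
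These sets have size less than $\mu$, and $\vp$ holds on $A_i \times B_{\vp,i}$. So there is $\bar{d}_{\vp,i}$ in $M$ such that $\theta_\vp(x,\bar{d}_{\vp,i})$ holds of every element of $A_i$ and implies $\vp(x,\bar{b})$ for every $\bar{b} \in B_{\vp,i}$. Let
\[ q(x) = (p \restriction \emptyset) \cup \{ \theta_\vp(x,\bar{d}_{\vp,i}) : \vp \in \Phi, ~ i<\kappa \}. \]
Any finite subset of $q$ is realized by $a_j$ for all large $j<\kappa$. Since $T$ is countable, $q$ has at most $\kappa < \mu$ parameters, so it is realized in $M$. By construction and the hypothesis on $\Phi$, $q$ implies $p$.
\end{proof}

If infinitely many sorts are allowed, there is a very simple way to supply interpolants. The following example is not needed later, but it shows both halves of the argument.

\begin{expl} \label{graded}
Take sorts $S_q$ for $q \in \mathbb{Q}$. For each pair $p<q$ take a separate relation symbol between $S_p$ and $S_q$, and write all of these symbols as $\prec$. Call a structure a \emph{graded order} if $\prec$ is transitive. The theory of the generic graded order has long cycles, and has singular compactness at every singular cardinal.
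\end{expl}

\begin{proof}
Finite graded orders amalgamate, by taking the transitive closure of the union. There are finitely many relations on any finite set of sorts. So the Fra\"iss\'e limit exists and eliminates quantifiers.

We apply Lemma \ref{transfer} to the literals other than $x=y$. Let $x$ be of sort $S_p$ and $y$ of sort $S_q$. By symmetry assume $p \leq q$.

For $x \prec y$, take $z$ of a sort strictly between $p$ and $q$, and let $\theta$ be $x \prec z$. If $A \prec B$, then adjoining $d$ with $A \prec d \prec B$ to $A \cup B$ gives a graded order, and $x \prec d$ implies $x \prec b$ for $b \in B$.

For $x \not\prec y$ (when $p<q$) or $x \neq y$ (when $p=q$), take $z$ of sort $S_{p-1}$ and let $\theta$ be $z \prec x$. No element of $A$ is below or equal to an element of $B$, so we can adjoin $d$ below all of $A$ and below no element of $B$. Then $d \prec x$ implies that $x$ is neither below nor equal to any $b \in B$.

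For long cycles, let $\bar{e}\bar{c}_t$ be as in Observation \ref{normal}, with entries in $h$ sorts, and let $n > \max(h,2)$. Take disjoint tuples $\bar{w}$ and $\bar{u}_i$ for $i \in \mathbb{Z}/n\mathbb{Z}$. Give each \emph{side} $\bar{w}\bar{u}_i\bar{u}_{i+1}$ the structure of $\bar{e}\bar{c}_0\bar{c}_1$, and take the transitive closure.

Suppose a $\prec$-path joins two points of one side. It has at most $h-1$ steps, so the path and that side together use at most $h<n$ sides. Cut the polygon open at an unused side, and map its $n$ blocks in order onto $\bar{c}_0,\dots,\bar{c}_{n-1}$. Transitivity there shows that the two points were already related. So the closure changes no side, and quantifier elimination gives the required cycle.
\end{proof}

Replacing the sorts by unary predicates does not give a one-sorted example. The elements which satisfy none of the predicates form a pure set, and a $\mu$-saturated model may have exactly $\mu$ of them. Nor is it enough to code the sorts by tuples, since an element then belongs to many tuples, and all of their relations need interpolants. We therefore add interpolants one at a time, to a structure in which they may interact with all earlier relations.

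\section{Closing chains into cycles} \label{s:cycles}

We first describe the class of structures in which the construction will take place.

\begin{defn} \label{d:local}
Let $k \geq 1$. A countably infinite structure $M$ in a finite relational language $L$ is \emph{$k$-local} if:
\begin{enumerate}
\item $M$ is $\aleph_0$-categorical, and every formula is equivalent in $M$ to an existential positive formula;
\item $L$ contains a binary symbol $N$ which is interpreted in $M$ as $\neq$;
\item if $A$ is a finite $L$-structure and every set of at most $k$ facts of $A$ has a homomorphism to $M$, then $A$ has an \emph{injective} homomorphism to $M$.
\end{enumerate}
It is \emph{local} if it is $k$-local for some $k$.
\end{defn}

In structures other than $M$, the symbol $N$ is just a binary relation. By compactness and $\aleph_0$-categoricity, (3) also holds for countable $A$.

\begin{expl} \label{basic}
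The structure $(\omega,\neq)$ is $1$-local. The random graph and the generic $K_n$-free graph, for $n \geq 3$, are local in the language with symbols for inequality, adjacency, and non-adjacency of distinct vertices.
\end{expl}

\begin{proof}
Condition (1) follows from quantifier elimination. For $(\omega,\neq)$, the only obstacle in (3) is a fact $N(a,a)$. For the graphs, the obstacles are a loop in any of the relations, a pair declared both adjacent and non-adjacent, and, in the $K_n$-free case, an $n$-clique. If none occurs, declare all undecided pairs non-adjacent and embed the resulting graph.
\end{proof}

\begin{obs} \label{pp}
In a local structure, every injective type is isolated by a primitive positive formula which does not use the equality symbol.
\end{obs}

\begin{proof}
The type is isolated by an existential positive formula, and hence by any consistent disjunct of that formula. Equalities involving a quantified variable can be removed by substitution. No equality between distinct free variables remains, since the type is injective.
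\end{proof}

The next argument cuts open a polygon of tuples and lays it along an indiscernible sequence. Cyclic amalgams of this kind go back to Shelah \cite{Sh500}. The comparison of a finite forbidden configuration with its unwinding along a sequence is due to Malliaris \cite[\S 7]{Mal}. Mutchnik \cite{Mu1, Mu2} has developed it systematically, under the name of helix maps, for classes with finitely many forbidden substructures.

\begin{lemma} \label{polygon}
If $M$ is $k$-local and $n > \max(k,2)$, then in $\Th(M)$ every formula with a chain has an $n$-cycle.
\end{lemma}

\begin{proof}
Let $\bar{e}\bar{c}_t$ be as in Observation \ref{normal}. We need only the first $n$ terms, so we may assume that they lie in $M$. By Observation \ref{pp}, $\tp(\bar{e},\bar{c}_0,\bar{c}_1)$ is isolated by a formula $\exists \bar{y}\, \chi(\bar{w},\bar{u},\bar{v},\bar{y})$, where $\chi$ is a conjunction of relational atoms.

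Let $P$ be the structure whose elements are the entries of disjoint injective tuples $\bar{w}$, $\bar{u}_i$, $\bar{y}_i$ for $i \in \mathbb{Z}/n\mathbb{Z}$. Its facts are the conjuncts of the $n$ \emph{sides}
\[ \chi(\bar{w},\bar{u}_i,\bar{u}_{i+1},\bar{y}_i). \]
Since $k<n$, any $k$ facts of $P$ are covered by $n-1$ of the sides. After rotating the indices, these are the sides $0,\dots,n-2$. Send $\bar{w}$ to $\bar{e}$ and $\bar{u}_i$ to $\bar{c}_i$ for $0 \leq i \leq n-1$. For $i \leq n-2$, send $\bar{y}_i$ to a witness for $\exists \bar{y}\, \chi(\bar{e},\bar{c}_i,\bar{c}_{i+1},\bar{y})$. This map preserves the chosen facts.

So $P \to M$ by Definition \ref{d:local}(3). The image of each $\bar{w}\bar{u}_i\bar{u}_{i+1}$ realizes $\tp(\bar{e},\bar{c}_0,\bar{c}_1)$, as required.
\end{proof}

\section{Adding one interpolant} \label{s:step}

We now add an interpolant for one type. Its parameter will be a long injective tuple, so that short tuples cannot detect it. This adapts the familiar device of letting arities grow in order to keep an infinite language $\aleph_0$-categorical.

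\begin{propn} \label{onestep}
Let $M$ be a local $L$-structure, let $\delta(x,\bar{y})$ be an injective type of $M$ with $\bar{y}$ nonempty, and let $m \geq 1$. Then $M$ has a local expansion $M'$, by two relations $\theta(x,\bar{z})$ and $\rho(\bar{z},\bar{y})$, such that:
\begin{enumerate}
\item $\theta$ is an interpolant for $\delta$, and $\theta(x,\bar{z})$ implies that $\bar{z}$ is injective;
\item any two $m$-tuples with the same type in $M$ have the same type in $M'$.
\end{enumerate}
\end{propn}

\begin{proof}
Say $M$ is $k$-local. Let $|\bar{z}| = m+1$ and $L' = L \cup \{ \theta,\rho \}$. By Observation \ref{pp}, we may take $\delta$ to be $\exists \bar{v}\, \chi(x,\bar{y},\bar{v})$, where $\chi$ is a conjunction of relational atoms. All structures in this proof are finite or countable.

\step{Step 1: Admissible structures.}

In an $L'$-structure $A$, say that $(a,\bar{b})$ is \emph{linked} if $\theta(a,\bar{d})$ and $\rho(\bar{d},\bar{b})$ hold for some $\bar{d}$. Call $A$ \emph{admissible} if:
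\begin{itemize}
\item in every fact $\theta(a,\bar{d})$ or $\rho(\bar{d},\bar{b})$, the tuple $\bar{d}$ is injective;
\item there is a homomorphism $h : A \restriction L \to M$ such that $M \models \delta(h(a),h(\bar{b}))$ whenever $(a,\bar{b})$ is linked.
\end{itemize}
We call such an $h$ a \emph{witness}.

If $B \to A$ and $A$ is admissible, then so is $B$. Indeed, a tuple with injective image is injective, and linked pairs map to linked pairs. A disjoint union of admissible structures is also admissible, since the two facts which link a pair have an element in common.

\begin{claim} \label{bounded}
If every set of at most $2k$ facts of $A$ is admissible, then $A$ is admissible and has an injective witness.
\end{claim}

\begin{proof}
The first condition concerns one fact at a time. For the second, form an $L$-structure $A^*$ from $A \restriction L$ as follows. For each linked pair $(a,\bar{b})$, add a tuple $\bar{v}_{a,\bar{b}}$ of new distinct elements, and add the conjuncts of $\chi(a,\bar{b},\bar{v}_{a,\bar{b}})$ as facts.

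Let $X$ be a set of at most $k$ facts of $A^*$. Each of them is an $L$-fact of $A$, or was added for a pair which is linked by two facts of $A$. Let $Y$ collect these facts of $A$, so that $|Y| \leq 2k$. A witness for $Y$ sends each of the relevant linked pairs to a realization of $\delta$. It therefore extends to the relevant tuples $\bar{v}_{a,\bar{b}}$ so as to preserve $X$.

Thus $X \to M$ for all such $X$. By locality there is an injective homomorphism $A^* \to M$, and its restriction to $A$ is a witness.
\end{proof}

In particular, every admissible structure has an injective witness. Consequently:
\begin{equation} \label{addN}
\mbox{adding facts $N(a,b)$ with $a \neq b$ preserves admissibility.}
\end{equation}

\step{Step 2: A local structure $M'$.}

Let $\mathcal{F}$ consist of the connected inadmissible $L'$-structures with at most $2k$ facts. Up to isomorphism this is a finite set of finite structures. By Claim \ref{bounded} and the two closure properties noted before it, $A$ is admissible if and only if no member of $\mathcal{F}$ maps to $A$. Let $M'$ be given by Theorem \ref{css}. Then $A \to M'$ if and only if $A$ is admissible. In particular $M'$ is admissible.

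\begin{claim} \label{closed}
Let $B$ be admissible and let $f : M' \to B$ be a homomorphism. If $\psi$ is existential positive and $B \models \psi(f(\bar{a}))$, then $M' \models \psi(\bar{a})$.
\end{claim}

\begin{proof}
Choose a homomorphism $g : B \to M'$. Then $M' \models \psi(gf(\bar{a}))$. The endomorphism $gf$ preserves $\neg\psi$, because $\neg \psi$ is equivalent in $M'$ to an existential positive formula. So $M' \models \psi(\bar{a})$.
\end{proof}

The relation $N$ is irreflexive in $M'$, since $M'$ has a witness. By (\ref{addN}) and Claim \ref{closed}, it holds of all pairs of distinct elements. So $N$ is interpreted as $\neq$. The structure $M$, with $\theta$ and $\rho$ empty, is admissible. It therefore maps to $M'$, and the map is injective because it preserves $N$. So $M'$ is infinite.

Finally, suppose that every set of at most $2k$ facts of a finite structure $A$ maps to $M'$. Then $A$ is admissible by Claim \ref{bounded}. By (\ref{addN}) it remains so when $N$ is added between all distinct elements. The resulting structure maps to $M'$, and this map is injective. We have shown that $M'$ is $2k$-local.

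\step{Step 3: $M'$ is an expansion of $M$.}

Let $h : M' \restriction L \to M$ be an injective witness. Let $B$ be the expansion of $M$ in which $\theta$ and $\rho$ are the images under $h$ of the corresponding relations of $M'$. Because $h$ is injective, the tuples $\bar{d}$ in these facts are injective, and every linked pair of $B$ is the image of a linked pair of $M'$. So $B$ is admissible, with the identity as a witness.

By Claim \ref{closed}, $h$ reflects existential positive $L$-formulas. In particular it is an embedding of $M' \restriction L$ in $M$. We check the Tarski--Vaught test for its image. Suppose $M \models \exists x\, \psi(x,h(\bar{a}))$. We may assume that $\psi$ is existential positive. Then $M' \models \psi(b,\bar{a})$ for some $b$, and so $M \models \psi(h(b),h(\bar{a}))$.

Thus $h$ is an elementary embedding of $M' \restriction L$ in $M$. Since $h$ is a witness, it follows that
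\begin{equation} \label{axiom}
M' \models \forall x \bar{y} \bar{z}\, \big( \theta(x,\bar{z}) \land \rho(\bar{z},\bar{y}) \rightarrow \delta(x,\bar{y}) \big).
\end{equation}
By $\aleph_0$-categoricity, $M' \restriction L \cong M$. From now on we assume that $M' \restriction L = M$. By (\ref{axiom}), every automorphism of $M$ is then a witness for $M'$.

\step{Step 4: Interpolation.}

Let $A$ and $B$ be finite, with $\delta(a,\bar{b})$ for all $a \in A$ and $\bar{b} \in B$. Adjoin to $M'$ a tuple $\bar{d}$ of $m+1$ new distinct elements. Add the facts $\theta(a,\bar{d})$ for $a \in A$ and $\rho(\bar{d},\bar{b})$ for $\bar{b} \in B$, and no others. Every newly linked pair lies in $A \times B$. So the identity on $M$, extended arbitrarily to $\bar{d}$, is a witness, and the new structure is admissible. By Claim \ref{closed},
\[ M' \models \exists \bar{z}\, \Big( \bigwedge_{a \in A} \theta(a,\bar{z}) \land \bigwedge_{\bar{b} \in B} \rho(\bar{z},\bar{b}) \Big). \]
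Together with (\ref{axiom}) and the admissibility of $M'$, this proves part (1).

\step{Step 5: Short tuples acquire no new types.}

Let $\bar{a}$ and $\bar{b}$ be $m$-tuples with the same type in $M$. Choose an automorphism $\sigma$ of $M$ with $\sigma(\bar{a}) = \bar{b}$. Take two disjoint copies of $M'$, and identify $\bar{a}$ in the first with $\bar{b}$ in the second. Let $D$ be the resulting structure, whose facts are those of the two copies.

The copies have at most $m$ elements in common, whereas the tuple $\bar{d}$ in a fact $\theta(\cdot,\bar{d})$ or $\rho(\bar{d},\cdot)$ has $m+1$ distinct entries. So any two facts which link a pair in $D$ come from the same copy. The map which is $\sigma$ on the first copy and the identity on the second is well defined, and it is therefore a witness. Thus $D$ is admissible.

Let $\psi$ be an existential positive $L'$-formula with $M' \models \psi(\bar{a})$. By the first copy, $\psi$ holds in $D$ of the identified tuple. Claim \ref{closed}, applied to the second copy, gives $M' \models \psi(\bar{b})$. Every $L'$-formula is equivalent in $M'$ to such a $\psi$, so this proves part (2).
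\end{proof}

\section{The limit theory} \label{s:limit}

\begin{theorem} \label{main}
Every local structure $M$ has an expansion $M_\infty$, in a countable relational language, whose theory $T_\infty$ satisfies the following.
\begin{enumerate}
\item $T_\infty$ is $\aleph_0$-categorical.
\item $T_\infty$ has long cycles. In particular, it does not have the strict order property.
\item Every injective type $\delta(x,\bar{y})$ of $T_\infty$ with $\bar{y}$ nonempty has an interpolant $\theta(x,\bar{z})$, which may be chosen to imply that $\bar{z}$ is injective.
\item For every singular $\mu$, every $\mu$-saturated model of $T_\infty$ is $\mu^+$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
We define successive local expansions $M_j$ for $j \geq 2$, starting with $M_2 = M$. The structure $M_j$ has finitely many injective types in $j$ variables. Apply Proposition \ref{onestep} to each of them in turn, always with $m = j$. By part (2) of that proposition, each of these types is still complete when its turn comes. Let $M_{j+1}$ be the result.

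Let $M_\infty$ be the common expansion of all the $M_j$. Every formula of $M_\infty$ is a formula of some $M_i$, and it defines the same set in both structures.

(1) All the expansions after $M_j$ were made with $m \geq j$. So two $j$-tuples with the same type in $M_j$ have the same type in every $M_i$, and hence in $M_\infty$. It follows that $T_\infty$ has only finitely many formulas in $j$ variables, up to equivalence. Apply the Ryll-Nardzewski theorem.

(2) Suppose that a formula of $M_i$ has a chain in $T_\infty$. Then it has a chain in $\Th(M_i)$. Since $M_i$ is local, Lemma \ref{polygon} gives $n$-cycles for all large $n$.

(3) By the proof of (1), an injective type of $T_\infty$ in $j \geq 2$ variables is isolated by an injective type of $M_j$. That type was given an interpolant of the required form in $M_{j+1}$.

(4) Let $\Phi$ be the set of types in (3). Suppose that $p \in S_1(C)$ is not realized in $C$. For every nonempty injective tuple $\bar{b}$ from $C$, the restriction of $p$ to $\bar{b}$ is isolated by $\delta(x,\bar{b})$ for some $\delta \in \Phi$. So Lemma \ref{transfer} applies.
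\end{proof}

With Example \ref{basic}, this proves the theorem stated in the introduction.

\begin{cor}
The countable pure set, the random graph, and the generic $K_n$-free graphs have $\aleph_0$-categorical expansions whose theories do not have the strict order property and do not have exact saturation at any singular cardinal.
\end{cor}

\begin{rmk}
By $\aleph_0$-categoricity, every partial type of $T_\infty$ over $\emptyset$ in finitely many variables is equivalent to a formula. So no such partial type has a chain and omits all cycles. That is, $T_\infty$ does not even have the finitary strong order property of \cite{Sh500}.
\end{rmk}

\section{How much order remains} \label{s:calibrate}

The threshold in Lemma \ref{polygon} grows at each step of the construction. This cannot be avoided. The next proposition is the analogue, for our form of the criterion, of the corresponding result of \cite{KRS}.

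\begin{propn}
Each theory $T_\infty$ given by Theorem \ref{main} has $SOP_n$ for all $n \geq 3$.
\end{propn}

\begin{proof}
Work in a sufficiently saturated model. By induction on $i$, we find formulas $\theta_0,\dots,\theta_i$ and an indiscernible sequence $\langle a_t \bar{d}^{\,0}_t \dots \bar{d}^{\,i}_t : t<\omega \rangle$, with the $a_t$ distinct and each $\bar{d}^{\,j}_t$ injective. Writing $X^j_t$ for the set defined by $\theta_j(x,\bar{d}^{\,j}_t)$, we require:
\begin{itemize}
\item[(a)] $a_u \in X^j_t$ for $t \leq u$ and $j \leq i$;
\item[(b)] $a_s \notin X^0_t$ for $s<t$;
\item[(c)] $X^{j+1}_t \subseteq X^j_s$ for $s<t$ and $j<i$.
\end{itemize}

Start with an indiscernible sequence of distinct elements $a_t$, and let $\theta_0$ be an interpolant for $\tp(a_1,a_0)$. Obtain $\bar{d}^{\,0}_t$ by interpolating between $\{ a_u : u \geq t \}$ and $\{ a_s : s<t \}$.

Given stage $i$, the type $\tp(a_u,\bar{d}^{\,i}_s)$ is the same for all $s<u$. It is injective, because the $a_u$ are distinct, and it implies $\theta_i$ by (a). Let $\theta_{i+1}$ be an interpolant for it. Obtain $\bar{d}^{\,i+1}_t$ by interpolating between $\{ a_u : u \geq t \}$ and $\{ \bar{d}^{\,i}_s : s<t \}$. At each stage, Ramsey's theorem and compactness restore indiscernibility while preserving (a)--(c).

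Now take $i = n-1$. Let $R$ be the formula which says, of two tuples of this shape indexed by $s$ and $t$, that $a_s \in X^{n-1}_s$, that $a_s \notin X^0_t$, and that $X^{j+1}_t \subseteq X^j_s$ for all $j<n-1$. Our sequence is a chain for $R$. In an $n$-cycle indexed by $0,\dots,n-1$, we would have
\[ a_{n-1} \in X^{n-1}_{n-1} \subseteq X^{n-2}_{n-2} \subseteq \dots \subseteq X^0_0. \]
But the edge from $n-1$ to $0$ says that $a_{n-1} \notin X^0_0$.
\end{proof}

The relations of unbounded arity are needed as well. With quantifier elimination in a finite relational language, the process of taking interpolants returns to the same formula, and an order appears.

\begin{propn} \label{finhom}
Suppose that $T$ eliminates quantifiers in a finite relational language, and that every injective type $\delta(x,\bar{y})$ with $\bar{y}$ nonempty has an interpolant. Then $T$ has the strict order property.
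\end{propn}

\begin{proof}
Work in a sufficiently saturated model. Let $r \geq 2$ bound the arities. List the injective types in at least $2$ and at most $r$ variables as $\delta_1,\dots,\delta_s$, with interpolants $\theta_1,\dots,\theta_s$. Let $\pi(x)$ isolate a $1$-type with infinitely many realizations, and put
\[ \Theta(x;\bar{z}_1,\dots,\bar{z}_s) = \pi(x) \land \bigwedge_{i \leq s} \theta_i(x,\bar{z}_i). \]
It is enough to show that every infinite definable subset $X$ of $\pi$ properly contains an infinite instance of $\Theta$, for we may then iterate.

Let $C$ be a finite set containing the parameters of $X$ and some element of $X$. There are finitely many types over $C$, so some $p \in S_1(C)$ containing $x \in X$ has a countably infinite set $A$ of realizations. In particular $p$ is not realized in $C$. For each $i$, obtain $\bar{d}_i$ by interpolating between $A$ and the set of $\bar{b}$ from $C$ with $\delta_i(x,\bar{b}) \in p$. Then $\Theta(x;\bar{d}_1,\dots,\bar{d}_s)$ holds on $A$, and it implies $p$ by quantifier elimination. So it defines an infinite subset of $X \setminus C$.
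\end{proof}

\begin{rmk}
Proposition \ref{finhom} concerns interpolation, and not singular compactness itself. We do not know whether a theory with quantifier elimination in a finite relational language can have singular compactness without the strict order property.
\end{rmk}

\begin{thebibliography}{50}

\bibitem{B07}
Bodirsky, ``Cores of countably categorical structures.'' Logical Methods in Computer Science 3 (2007), no. 1.

\bibitem{Bbook}
Bodirsky, \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Lecture Notes in Logic 52, Cambridge University Press, 2021.

\bibitem{BHM}
Bodirsky, Hils and Martin, ``On the scope of the universal-algebraic approach to constraint satisfaction.'' Logical Methods in Computer Science 8 (2012), no. 3.

\bibitem{CSS}
Cherlin, Shelah and Shi, ``Universal graphs with forbidden subgraphs and algebraic closure.'' Advances in Applied Mathematics 22 (1999) 454--491.

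\bibitem{HN}
Hubi\v{c}ka and Ne\v{s}et\v{r}il, ``Homomorphism and embedding universal structures for restricted classes.'' Journal of Multiple-Valued Logic and Soft Computing 27 (2016) 229--253.

\bibitem{KRS}
Kaplan, Ramsey and Shelah, ``Criteria for exact saturation and singular compactness.'' Annals of Pure and Applied Logic 172 (2021), 102992.

\bibitem{KSS}
Kaplan, Shelah and Simon, ``Exact saturation in simple and NIP theories.'' Journal of Mathematical Logic 17 (2017), 1750001.

\bibitem{Kh}
Khanaki, ``Adler's NSOP theory with FFSOP: a self-contained exposition.'' (2026) arXiv:2612.32058.

\bibitem{Mal}
Malliaris, ``Edge distribution and density in the characteristic sequence.'' Annals of Pure and Applied Logic 162 (2010) 1--19.

\bibitem{MS}
Malliaris and Shelah, ``Model-theoretic applications of cofinality spectrum problems.'' Israel Journal of Mathematics 220 (2017) 947--1014.

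\bibitem{Mu1}
Mutchnik, ``Approximations of the strict order property.'' (2025) arXiv:2509.14517.

\bibitem{Mu2}
Mutchnik, ``Some applications of the real strict order property hierarchy.'' (2026) arXiv:2606.28740.

\bibitem{Sh500}
Shelah, ``Toward classifying unstable theories.'' Annals of Pure and Applied Logic 80 (1996) 229--255.

\end{thebibliography}

\end{document}
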